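\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\caC}{{\mathcal C}}
\newcommand{\caE}{{\mathcal E}}
\newcommand{\caI}{{\mathcal I}}
\newcommand{\caL}{{\mathcal L}}
\newcommand{\caR}{{\mathcal R}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\ep}[1]{\mathrm{e}^{#1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\chia}{\chi_{\mathrm{ad}}}
\newcommand{\cLR}{c_{\mathrm{LR}}}

\begin{document}

\title[Linear response at all temperatures]{Linear response theory for extended quantum systems at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

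\begin{abstract}
Kubo's formula comes from a first order expansion that is not controlled on the long time scales where the formula is used. For interacting systems under an extensive driving, it has been justified for gapped ground states and for temperatures that vanish with the switching rate. We consider translation invariant quantum lattice systems at any fixed temperature $T\geq0$, without a gap assumption. The thermodynamic limit is taken first, and the adiabatic limit may precede the limit of weak driving. Away from phase transitions, we bound the error in Kubo's formula, uniformly in time, in terms of the difference between the adiabatic and the isolated susceptibility of the perturbation. The formula is therefore correct whenever it is consistent with thermodynamics. The bound is sharp up to a factor two. We verify the criterion without any dynamical hypothesis for all transverse perturbations of every finite range $U(1)$-symmetric spin chain, at every positive temperature and all but countably many values of the magnetic field. The same holds in two dimensions at high temperature.
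\end{abstract}

\maketitle

\section{Introduction}

\subsection{Linear response and the order of limits}
Linear response theory predicts the reaction of a system to a weak force from its correlations in equilibrium. In Kubo's formulation \cite{Kubo}, a system with Hamiltonian $H$ starts from an equilibrium state $\omega$ in the distant past and is driven by
\[
H_t=H-\alpha\ep{\epsilon t}V,\qquad t\leq0 .
\]
The prediction is that by the time $t=0$, the expectation of an observable $J$ has changed by $\alpha\kappa(J,V)+o(\alpha)$, where
\begin{equation}\label{Kubo}
\kappa(J,V)=\lim_{\eta\downarrow0}\int_0^\infty \ep{-\eta t}\,\omega\big(\iu[J,\tau_{-t}(V)]\big)\dd t
\end{equation}
and $\tau_t$ is the dynamics generated by $H$.

One arrives at \eqref{Kubo} by letting $\alpha\to0$ at fixed $\epsilon$. The physical order is different: first the volume tends to infinity, then $\epsilon\to0$, and only then $\alpha\to0$. In that regime the perturbation acts for so long that the perturbed dynamics bears no resemblance to $\tau_t$. This is van Kampen's objection \cite{vK}. To justify Kubo's formula in spite of it is an old problem, see \cite{Simon} and the recent discussion in \cite[Section 13.2]{DJP}.

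\subsection{Extended systems}
For interacting systems and extensive $V$, Bachmann, De Roeck and Fraas \cite{BDF} solved the problem for gapped ground states by means of a many-body adiabatic theorem. Their result was extended to fermions, to perturbations that close the gap, and to systems that are gapped only in the bulk \cite{MT,Teufel,HT}. Positive temperatures were reached by Greenblatt, Lange, Marcelli and Porta \cite{GLMP} for weakly interacting fermions, and by Henheik, Lemm and Wessel \cite{HLW} for weakly interacting spins. In dimension $d$, the former require $T\ll\epsilon^{d+2}$ and the latter $T\ll\epsilon^{d'}$ with $d'>d$. In both cases the temperature must vanish in the adiabatic limit.

At a fixed temperature, long time results are available for local perturbations and for systems coupled to reservoirs \cite{ASF,JOP}. For extensive perturbations, \cite{JPT} gives structural constraints on a possible adiabatic theorem. Without a gap, there are results for non-interacting fermions, e.g.\ \cite{DEF,PS}. We know of no earlier proof of \eqref{Kubo}, in the physical order of limits, for an extensively driven non-integrable system at a fixed $T>0$.

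\subsection{Kubo's formula and thermodynamics}
Thermodynamics makes its own prediction for the same experiment. The process is quasi-static and the system is isolated, so the response of $V$ should be the adiabatic susceptibility $\chia(V)$. Kubo's value $\kappa(V,V)$ is known as the isolated susceptibility. It is classical \cite{Kubo,Wilcox,Mazur,Suzuki,NVW} that
\[
D(V)=\chia(V)-\kappa(V,V)\geq0,
\]
and that $D(V)$ measures the overlap of $V$ with conserved quantities of $H$ which thermodynamics ignores. If $D(V)>0$, at least one of the two predictions is wrong.

Our main result is the converse: \emph{if $D(V)=0$, then both are right}. More generally, we bound the error in Kubo's formula by a multiple of $\sqrt{D(V)}$. The condition concerns a single equilibrium quantity. No gap, no rate of decay in time, and no property of the perturbed dynamics is needed.

Our second result is that $D(V)=0$ can be proved for a large class of strongly interacting systems. It covers the response to a transverse field of every finite range spin chain that conserves the magnetization, at any $T>0$ and for all but countably many values of the longitudinal field.

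As in \cite{BDF}, the perturbation is a sum of uniformly bounded local terms, so that $\kappa$ is a static response coefficient. We do not treat dissipative coefficients such as the Ohmic conductivity, and we do not prove that $D(V)$ vanishes for every non-integrable system.

\section{Setup and Results}

\subsection{Quantum spin systems}
Each site of $\bbZ^d$ carries a copy of a finite dimensional Hilbert space. We work on the tori $\Lambda=(\bbZ/L\bbZ)^d$, identified with cubes centered at the origin, and $\lim_\Lambda$ stands for $L\to\infty$. The translate of an observable $a$ by $x$ is $a_x$, and $\bbE_r$ is the normalized partial trace over the sites outside $[-r,r]^d$.

A \emph{local Hamiltonian} is a family $A^\Lambda=\sum_{x\in\Lambda}a^\Lambda_x$, where the $a^\Lambda$ are self-adjoint, converge in norm to a limit $a$, and satisfy
\[
\sup_\Lambda\|a^\Lambda-\bbE_ra^\Lambda\|=O(r^{-k})\qquad\text{for all }k .
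\]
We call $a$ the \emph{density} of $A$, and we put $\nu(A):=\nu(a)$ for a translation invariant state $\nu$ of the infinite system. We say that $A$ has \emph{finite range} if $a^\Lambda=a$ is a fixed local observable. The real vector space of local Hamiltonians is denoted by $\caL$, and the superscript $\Lambda$ is usually omitted.

Periodic systems are included by enlarging the unit cell. The results of this section hold with the same proofs for lattice fermions with even densities and even states, for which the thermodynamic formalism is developed in \cite{AM}.

Fix a temperature $T=\beta^{-1}\geq0$. For a density matrix $\sigma$ on $\Lambda$, let
\[
\langle A\rangle_\sigma=|\Lambda|^{-1}\Tr(\sigma A),\qquad s(\sigma)=-|\Lambda|^{-1}\Tr(\sigma\log\sigma).
\]
If $\sigma$ is translation invariant, then $\langle A\rangle_\sigma$ is simply the expectation of $a^\Lambda$. The free energy per site is
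\[
f^\Lambda(A)=\min_\sigma\big(\langle A\rangle_\sigma-Ts(\sigma)\big).
\]
It is standard \cite[Section 6.2]{BR} that $f(A)=\lim_\Lambda f^\Lambda(A)$ exists and equals the minimum of $\nu(A)-Ts(\nu)$ over translation invariant states, $s(\nu)$ being the entropy density. The minimizers are the translation invariant equilibrium states of $A$.

\subsection{Dynamics}
Let $H\in\caL$ have finite range. We write $\rho$ for its Gibbs state on $\Lambda$, or for its normalized ground state projection if $T=0$. For $V\in\caL$, let $\rho(t)$ solve
\begin{equation}\label{vN}
\iu\frac{d}{dt}\rho(t)=[H-\lambda(t)V,\rho(t)],\qquad \lambda(t)=\alpha g(\epsilon t),\qquad \rho(-\infty)=\rho .
\end{equation}
The switching function $g:\bbR\to[0,\infty)$ is bounded, non-decreasing and $C^2$, with $\int_{-\infty}^0g<\infty$ and $\int_\bbR|g''|<\infty$. Kubo's choice is $g(s)=\ep{s}$ for $s\leq0$.

For a quantity $X$ depending on $\Lambda,\epsilon,\alpha$ and $t$, we write $X=o(\alpha^k)$ if
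\begin{equation}\label{smallo}
\limsup_{(\epsilon,\alpha)\to(0,0)}\ \limsup_\Lambda\ \sup_{t\in\bbR}\ \alpha^{-k}|X|=0,
\end{equation}
and $X=O(\alpha^k)$ if the left side is finite. No relation between $\epsilon$ and $\alpha$ is imposed. The physical order of limits is thus included, and so is an arbitrarily long wait after the switching.

\subsection{Assumptions}
We need to exclude phase coexistence and critical points. The first is done by the following assumption.

\begin{assumption}[Uniqueness]\label{A}
At the temperature $T$, the Hamiltonian $H$ has exactly one translation invariant equilibrium state, denoted by $\omega$.
\end{assumption}

For the second, we require the relevant susceptibilities to be finite. For $A\in\caL$, let
\begin{equation}\label{chi}
p(A)=f(H)+\omega(A)-f(H+A)\geq0,\qquad \chi(A)=\limsup_{\lambda\to0}\frac{2p(\lambda A)}{\lambda^2}\in[0,\infty].
\end{equation}
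This is the isothermal susceptibility. It equals $-\partial_\lambda^2f(H+\lambda A)|_{\lambda=0}$ whenever that derivative exists. In one dimension at any $T>0$, and in any dimension at high temperature, Assumption~\ref{A} holds and $\chi(A)<\infty$ for all $A$ of finite range, see Lemma~\ref{lem:eq}.

Let $\caC\subset\caL$ be the space of charges that the driving conserves, namely of those $Q$ which commute with both $H$ and $V$ in every volume. For $\chi(A)<\infty$ we set
\begin{equation}\label{D}
\chia(A)=\inf_{c\in\bbR,\ Q\in\caC}\chi(A-cH-Q),\qquad D(A)=\chia(A)-\kappa(A,A).
\end{equation}
The terms $cH$ and $Q$ adjust the temperature and the chemical potentials. If the free energy is smooth, $\chia$ is the usual susceptibility at constant entropy and charges.

\subsection{Result}
The error in Kubo's formula is
\[
\caR_t(J)=\frac{\langle J\rangle_{\rho(t)}-\langle J\rangle_\rho}{\alpha}-g(\epsilon t)\,\kappa(J,V).
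\]
We also consider its average $\overline\caR_t(J)=u^{-1}\int_t^{t+u}\caR_{t'}(J)\dd t'$ over a time window. For the latter, it is understood that $u\to\infty$ together with $(\epsilon,\alpha)\to(0,0)$ in \eqref{smallo}, at an arbitrary rate.

\begin{thm}\label{thm:main}
Let $T\geq0$, let Assumption~\ref{A} hold, and let $V,J\in\caL$ satisfy $\chi(V),\chi(J)<\infty$. Then the limit \eqref{Kubo} exists, $D(V),D(J)\geq0$, and the following holds.
\begin{enumerate}
\item[(i)] $|\caR_t(J)|\leq2g(\epsilon t)\sqrt{D(V)\,\chia(J)}+o(1)$.
\item[(ii)] $|\overline\caR_t(J)|\leq2\|g\|_\infty\sqrt{D(V)\,D(J)}+o(1)$.
\item[(iii)] If $g$ is replaced by the indicator function of $[0,\infty)$, so that the switching is sudden, then $|\overline\caR_t(J)|\leq2\sqrt{\chia(V)\,D(J)}+o(1)$.
\end{enumerate}
\end{thm}

In particular, if $D(V)=0$, then for Kubo's switching and every $J$ of finite susceptibility,
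\[
\lim_{\alpha\to0}\ \limsup_{\epsilon\to0}\ \limsup_\Lambda\Big|\frac{\langle J\rangle_{\rho(0)}-\langle J\rangle_\rho}{\alpha}-\kappa(J,V)\Big|=0 .
\]
If instead $D(J)=0$, the time averaged response of $J$ is given by Kubo's formula for every $V$ of finite susceptibility, under slow as well as sudden switching.

The proof also yields an adiabatic theorem to first order in the driving. Let $S(\cdot|\cdot)$ denote the relative entropy.

\begin{thm}\label{thm:ad}
In the setting of Theorem~\ref{thm:main}(i), let $T>0$, $c\in\bbR$ and $Q\in\caC$, and let $\pi_\lambda$ be the density matrix proportional to $\exp\big(-\beta(1+c\lambda)(H-\lambda V)-\beta\lambda Q\big)$. Then
\[
\frac{1}{|\Lambda|}S\big(\rho(t)\,|\,\pi_{\lambda(t)}\big)\leq\frac{\beta\lambda(t)^2}{2}\big(\chi(V-cH-Q)-\kappa(V,V)\big)+o(\alpha^2).
\]
\end{thm}

A first order change of the state costs a relative entropy of order $\alpha^2$ per site. Hence, if $D(V)=0$ and $(c,Q)$ attains the infimum in \eqref{D}, then $\rho(t)$ is to first order a Gibbs state of the instantaneous Hamiltonian. The temperature must in general be allowed to change, in agreement with \cite{JPT}.

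\subsection{Examples}
Our main class of examples is the subject of Section~\ref{sec:trans}. Here we give three simpler illustrations.

\subsubsection{Ground states without a gap}
In the adiabatic theorem of Avron and Elgart \cite{AE}, the gap is traded for regularity of the eigenprojection. A many-body version of that condition, a bounded fidelity susceptibility per site, suffices for Kubo's formula.

\begin{prop}\label{prop:T0}
Let $T=0$, let Assumption~\ref{A} hold and let $V$ have finite range. Suppose that there are $\lambda_0,C>0$ such that, along a sequence of tori and for $|\lambda|\leq\lambda_0$, the ground state of $H+\lambda V$ is simple and its projection satisfies $\Tr\big((\partial_\lambda P_\lambda)^2\big)\leq C|\Lambda|$. Then $\chi(V)=\kappa(V,V)<\infty$, and hence $D(V)=0$.
\end{prop}

\subsubsection{Switching on the Hubbard interaction}
Let $H$ describe free spin-$\frac12$ fermions on $\bbZ^d$ with dispersion $e(k)=-\sum_i\cos k_i-\mu$, let $T>0$, and let $V=\sum_xn_{x\uparrow}n_{x\downarrow}$. The equilibrium state is unique. For number conserving $A$ of finite range, the perturbation series of $f(H+\lambda A)$ converges for small $\lambda$, see \cite[Appendix C]{GLMP}, so that $\chi(A)$ is finite and given by second order perturbation theory.

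Take $A=\sum_x(n_{x\uparrow}-\bar n)(n_{x\downarrow}-\bar n)$ with $\bar n=\omega(n_{0\uparrow})$. Then $V-A\in\caC$, and Wick's rule gives
\[
\chi(A)=\int w,\qquad \kappa(V,V)=\kappa(A,A)=\lim_{\eta\downarrow0}\int\frac{E^2}{E^2+\eta^2}\,w .
\]
The integrals run over three momenta, $w$ is a bounded function, and $E=e(k)+e(k')-e(k'')-e(k+k'-k'')$. Since $E$ is real analytic and not identically zero, its zero set is null. Hence $D(V)=0$, and Kubo's formula holds in every dimension and at every $T>0$, even though the switching time may far exceed the collision time $\alpha^{-2}$.

\subsubsection{A failure of Kubo's formula}
Consider spinless fermions on $\bbZ$ at $T=0$, with $J=N$ the particle number and
\[
H=\frac12\sum_x(c_x^*c_{x+1}+\mathrm{h.c.}),\qquad V=N+\frac12\sum_x(c_x^*c_{x+2}^*+\mathrm{h.c.}).
\]
The Fermi sea is the only translation invariant ground state, and $\kappa(N,V)=0$ because $[N,H]=0$. For $k\in(0,\pi)\setminus\{\pi/2\}$, the modes $\pm k$ are both empty or both filled. On these two states $H-\lambda V$ acts, in a suitable basis, as
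\[
\xi(1+\sigma^z)+y\,\sigma^y,\qquad \xi=\cos k-\lambda,\quad y=\lambda\sin2k .
\]
Note that $|y|\leq2|\lambda|(|\xi|+|\lambda|)$. Thus $\lambda^{-2}(\sqrt{\xi^2+y^2}-|\xi|)$ is bounded, and dominated convergence gives
\[
\chi(N)=\frac1\pi,\qquad \chi(V)=\frac1\pi+\int_0^\pi\frac{\sin^22k}{|\cos k|}\frac{\mathrm{d}k}{2\pi}=\frac1\pi+\kappa(V,V).
\]
For fixed $k$, the two levels do not cross for $\lambda\in[0,\alpha]$. By the adiabatic theorem for matrices and dominated convergence, Kubo's switching leads to
\[
\lim_{\epsilon\to0}\lim_\Lambda\langle N\rangle_{\rho(0)}=\int_0^\pi\Big(1-\frac{\xi}{\sqrt{\xi^2+y^2}}\Big)\Big|_{\lambda=\alpha}\frac{\mathrm{d}k}{2\pi}=\frac12+\frac\alpha\pi+O(\alpha^2).
\]
Here we used that $\xi/\sqrt{\xi^2+y^2}$ differs from the sign of $\xi$ by at most $\min(1,y^2/2\xi^2)$. The error in Kubo's formula is therefore $1/\pi$, while $\sqrt{D(V)\chia(N)}\leq1/\pi$. So the formula can fail when $D(V)>0$, and Theorem~\ref{thm:main}(i) is sharp up to a factor of at most two.

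\subsection{Main idea of the proof}
The proof in \cite{BDF} dresses the ground state with local unitaries and compares two propagators. Every error is multiplied by the volume of a light cone of size $\epsilon^{-1}$, so that the dressing must be carried to high order. This relies on the gap.

We do not compare propagators. Since the entropy is conserved, the free energy changes only through the work done by the driving. This work is of order $\alpha^2$ per site, however long the process takes. In a state with that little excess free energy, an observable $A$ can deviate from equilibrium only by a multiple of $\alpha\sqrt{\chi(A)}$. Now write
\[
V=\iu[H,K]+W,
\]
where $W$ is a time average of $V$. A single dressing by $\ep{\iu\lambda K}$ removes the commutator and produces Kubo's coefficient. The remainder $W$ is not small in norm, but its adiabatic susceptibility is close to $D(V)$, and the balance of work sees nothing else.

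Several ingredients have a history. Approximate solutions of the commutator equation are central in \cite{AE}. Following the relative entropy is Yau's method \cite{Yau}. Its use for Hamiltonian dynamics requires a classification of the stationary states \cite{OVY}, which we avoid by working to first order. Chiba and Shimizu \cite{CS} observed, for small quenches, that the observable $V$ controls the first order behavior of all others. Their result covers times that are short compared to $\alpha^{-1/2}$.

\section{An application: Transverse response}\label{sec:trans}

Let $N=\sum_xn_x$, where $n$ is a self-adjoint observable of one site. Let $H_0$ be any finite range Hamiltonian commuting with $N$, and put
\[
H_h=H_0-hN,\qquad h\in\bbR .
\]
An observable $a$ has \emph{charge} $q$ if $[N,a]=qa$. A finite range Hamiltonian is \emph{transverse} if its density is a sum of observables of non-zero charge. For example, $H_0$ may be any spin Hamiltonian invariant under rotations about the $z$-axis, $N=\sum_xS^z_x$, and $V$ a uniform or staggered field in the $x$-direction.

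\begin{thm}\label{thm:trans}
Let $I$ be an open interval. Suppose that either $d=1$ and $T>0$, or $d=2$, $I$ is bounded and $T$ exceeds a threshold $T_0(H_0,n,I)$. Then there is a countable set $I_0\subset I$ such that for $H=H_h$ with $h\in I\setminus I_0$,
\[
\chi(A)=\kappa(A,A)<\infty\qquad\text{for every transverse }A .
\]
Consequently, for such $h$ and for $V,J$ of finite range:
\begin{enumerate}
\item[(i)] If $V$ is transverse, then $\caR_t(J)=o(1)$. Moreover, the relative entropy per site of $\rho(t)$ with respect to the Gibbs state of $H-\lambda(t)V$ at temperature $T$ is $o(\alpha^2)$.
\item[(ii)] If $J$ is transverse, then $\overline\caR_t(J)=o(1)$, for slow and for sudden switching.
\end{enumerate}
\end{thm}

There is no assumption of weak coupling, integrability or ergodicity. The exceptional set cannot be dropped from the first claim: for the isotropic Heisenberg chain at $h=0$ and $A=\sum_xS^x_x$, one has $\kappa(A,A)=0<\chi(A)$.

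The mechanism resembles that of the Mermin--Wagner theorem \cite{MW}. If $\chi(A)>\kappa(A,A)$, then $H_h$ has a conserved quantity of charge $q\neq0$, in the sense of a space of fluctuations. Under $H_{h_0}$ this quantity precesses, and it changes sign after a time $t=\pi/|q(h-h_0)|$. The dynamics up to that time involves a volume of order $t^d$. On such a volume, the relative entropy of the two Gibbs states is of order $(h-h_0)^2t^d$, which is bounded for $d\leq2$. The precession must then be visible in the state at $h_0$ as well. The mean ergodic theorem excludes this as $h\to h_0$.

\section{Proofs}

\subsection{Setup for locality}
We write $\tau_t(A)=\ep{\iu tH}A\ep{-\iu tH}$, $\delta A=\iu[H,A]$, and
\[
\caI_\eta(A)=\int_0^\infty\ep{-\eta t}\tau_{-t}(A)\dd t,\qquad\eta>0 .
\]
An integration by parts gives
\begin{equation}\label{split}
A=\delta\,\caI_\eta(A)+\eta\,\caI_\eta(A).
\end{equation}
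By the Lieb--Robinson bound \cite{LR,NSY}, the finite volume dynamics converge, and there are $C$ and $\cLR\geq1$ such that
\begin{equation}\label{LR}
\|\tau_t(b)-\bbE_{r'}\tau_t(b)\|\leq C\|b\|(1+r)^d\,\ep{-(r'-r-\cLR|t|)}
\end{equation}
for $b$ supported in $[-r,r]^d$ and $r'\geq r$, uniformly in the volume. We use the following standard facts, which are obtained by decomposing densities into the increments $(\bbE_r-\bbE_{r-1})a$. If $A,B\in\caL$, then
\[
\|A\|\leq C_A|\Lambda|,\qquad \iu[A,B]\in\caL,\qquad \caI_\eta(A)\in\caL .
\]
The densities of the last two are the limits of $\iu[A^\Lambda,b^\Lambda]$ and $\caI_\eta(a^\Lambda)$. In particular, for $A,K\in\caL$, Taylor's formula gives
\begin{equation}\label{Taylor}
\Big\|\ep{\iu\lambda K}A\ep{-\iu\lambda K}-A-\lambda\,\iu[K,A]-\frac{\lambda^2}{2}\iu[K,\iu[K,A]]\Big\|\leq C_{A,K}|\lambda|^3|\Lambda| .
\end{equation}

Assumption~\ref{A} is in force until the end of Section~\ref{sec:pfmain}. It enters through the next lemma. Let
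\[
F(\sigma)=\langle H\rangle_\sigma-Ts(\sigma)-f^\Lambda(H)\geq0
\]
be the excess free energy of $\sigma$.

\begin{lemma}\label{lem:stab}
Let $\sigma_n$ be translation invariant states on tori of sides $L_n\to\infty$, with $F(\sigma_n)\to0$. Then $\sigma_n\to\omega$ on local observables, and $\langle A\rangle_{\sigma_n}\to\omega(A)$ for all $A\in\caL$.
\end{lemma}
\begin{proof}
Suppose that $\sigma_n\to\nu$ along a subsequence. Then $\nu$ is translation invariant. For a fixed cube $B$, subadditivity shows that $s(\sigma_n)$ is at most the entropy per site of the restriction of $\sigma_n$ to $B$, up to an error of order $1/L_n$. Letting first $n$ and then $B$ grow, we get $\limsup s(\sigma_n)\leq s(\nu)$. Hence $\nu(H)-Ts(\nu)\leq f(H)$, and $\nu=\omega$. The second claim follows since $a^\Lambda\to a$ in norm.
\end{proof}

In particular $\rho\to\omega$, so that $\omega(\iu[C,A])=0$ whenever $C\in\caL$ commutes with $H$.

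\subsection{Susceptibilities}
For $A,B,K,K'\in\caL$, define
\[
\Omega(A,B)=\omega(\iu[A,B]),\qquad \caE(K,K')=\Omega(\delta K,K'),\qquad \caE(K)=\caE(K,K).
\]
The form $\Omega$ is antisymmetric. The form $\caE$ is symmetric, by the Jacobi identity and $\omega\circ\delta=0$. The following identity links the free energy to the dynamics. It requires no decay of correlations.

\begin{prop}\label{prop:id}
For all $A,K\in\caL$,
\begin{equation}\label{id}
\chi(A-\delta K)=\chi(A)-2\Omega(A,K)+\caE(K).
\end{equation}
In particular $\caE(K)=\chi(\delta K)\geq0$, and for $\chi(A)<\infty$ we have Bogoliubov's inequality
\begin{equation}\label{Bog}
\Omega(A,K)^2\leq\chi(A)\,\caE(K).
\end{equation}
\end{prop}
\begin{proof}
We first claim that for $A,B\in\caL$, as $\lambda\to0$,
\begin{equation}\label{second}
f(H+\lambda A+\lambda^2B)=f(H+\lambda A)+\lambda^2\omega(B)+o(\lambda^2).
\end{equation}
Let $\sigma,\sigma'$ be translation invariant minimizers for these two Hamiltonians on $\Lambda$. The difference of the finite volume free energies lies between $\lambda^2\langle B\rangle_\sigma$ and $\lambda^2\langle B\rangle_{\sigma'}$. Both states have $F\leq C|\lambda|$, so that \eqref{second} follows from Lemma~\ref{lem:stab}.

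By \eqref{Taylor}, up to an error of norm at most $C|\lambda|^3|\Lambda|$,
\[
\ep{-\iu\lambda K}\big(H+\lambda(A-\delta K)\big)\ep{\iu\lambda K}=H+\lambda A+\lambda^2B,\qquad B=\iu[A,K]-\tfrac12\iu[\delta K,K].
\]
The free energy is invariant under unitary conjugation, and $\omega(\delta K)=0$. Hence \eqref{second} gives $p(\lambda(A-\delta K))=p(\lambda A)-\lambda^2\omega(B)+o(\lambda^2)$, which is \eqref{id}. The case $A=0$ identifies $\caE(K)$. Replacing $K$ by $xK$ in \eqref{id} yields a non-negative quadratic polynomial in $x$, whence \eqref{Bog}.
\end{proof}

Let $\kappa_\eta(A,B)=\Omega(A,\caI_\eta(B))$. This is the integral in \eqref{Kubo}.

\begin{prop}\label{prop:kappa}
Let $A,B,K\in\caL$ have finite susceptibilities.
\begin{enumerate}
\item[(i)] $\caE(\caI_\eta(B))=\kappa_\eta(B,B)$, and for every $C\in\caL$ commuting with $H$,
\[
\chi(\eta\caI_\eta(B)-C)=\chi(B-C)-\kappa_\eta(B,B).
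\]
In particular $\chi(\caI_\eta(B))<\infty$ and $\chia(\eta\caI_\eta(B))=\chia(B)-\kappa_\eta(B,B)\geq0$.
\item[(ii)] The limit $\kappa(A,B)=\lim_{\eta\downarrow0}\kappa_\eta(A,B)$ exists.
\item[(iii)] $\kappa(\delta K,B)=\Omega(B,K)$ and $\kappa(A,B)=\kappa(B,A)$.
\item[(iv)] $\chi(B)-\kappa(B,B)\leq\chi(B-\delta K)$.
\end{enumerate}
\end{prop}
\begin{proof}
Abbreviate $K_\eta=\caI_\eta(B)$ and $k_\eta=\kappa_\eta(B,B)$.

(i) By \eqref{split} and antisymmetry, $\caE(K_\eta)=\Omega(B-\eta K_\eta,K_\eta)=k_\eta$. Now apply \eqref{id} to $B-C$ and $K_\eta$, using $\Omega(C,K_\eta)=0$.

(ii) Let $z=\Omega(K_\eta,K_{\eta'})$. By \eqref{split}, $\caE(K_\eta,K_{\eta'})=k_{\eta'}-\eta z$, and by symmetry this also equals $k_\eta+\eta'z$. Solving for $z$, we find
\[
0\leq\caE(K_\eta-K_{\eta'})=(\eta-\eta')z=\frac{\eta-\eta'}{\eta+\eta'}\,(k_{\eta'}-k_\eta).
\]
So $k_\eta$ increases as $\eta\downarrow0$, and it is bounded by $\chi(B)$ because of (i). Therefore $K_\eta$ is Cauchy for the seminorm $\caE^{1/2}$, and $\Omega(A,K_\eta)$ converges by \eqref{Bog}.

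(iii) We have $\kappa_\eta(\delta K,B)=\caE(K_\eta,K)=\Omega(B,K)-\eta\,\Omega(K_\eta,K)$. Since $\Omega(K_\eta,K)^2\leq\chi(K)\chi(B)$, this proves the first claim. Applied to $K=\caI_{\eta'}(A)$, it gives
\[
\kappa(B,A)=\lim_{\eta'\downarrow0}\lim_{\eta\downarrow0}\caE\big(\caI_\eta(B),\caI_{\eta'}(A)\big).
\]
Both arguments are Cauchy, so the limits can be interchanged.

(iv) Letting $\eta\downarrow0$ in $\caE(K-K_\eta)\geq0$ and using (iii), we obtain $\caE(K)-2\Omega(B,K)\geq-\kappa(B,B)$. Insert this in \eqref{id}.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:pfmain}
The symbols $o$ and $O$ now have the meaning \eqref{smallo}. The auxiliary parameter $\eta$ is held fixed in them. We write
\[
m_\sigma(A)=\langle A\rangle_\sigma-\langle A\rangle_\rho,\qquad m_t=m_{\rho(t)} .
\]
If $\sigma$ is unitarily equivalent to $\rho$, then $F(\sigma)=m_\sigma(H)$.

Let $\chi(A)<\infty$ and fix $x\in\bbR$. For any $\sigma$, the definition of $f^\Lambda(H-\alpha xA)$ gives
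\[
\alpha x\,m_\sigma(A)\leq F(\sigma)+f^\Lambda(H)-\alpha x\langle A\rangle_\rho-f^\Lambda(H-\alpha xA).
\]
The last three terms converge to $p(-\alpha xA)$. Hence, uniformly in $\sigma$,
\begin{equation}\label{var}
\alpha x\,m_\sigma(A)\leq F(\sigma)+\tfrac12\alpha^2x^2\chi(A)+o(\alpha^2).
\end{equation}

We call a family of translation invariant states $\sigma$, indexed by $\Lambda,\epsilon,\alpha,t$, \emph{admissible} if each $\sigma$ is unitarily equivalent to $\rho$, if $m_\sigma(Q)=0$ for all $Q\in\caC$, and if $m_\sigma(H)=O(\alpha^2)$.

\begin{lemma}\label{lem:adm}
Let $\sigma$ be admissible. Then $\langle A\rangle_\sigma=\omega(A)+o(1)$ for all $A\in\caL$. If $\chi(A)<\infty$, then $m_\sigma(A)=O(\alpha)$ and
\begin{equation}\label{transport}
m_\sigma(A)^2\leq2\chia(A)\,m_\sigma(H)+o(\alpha^2).
\end{equation}
\end{lemma}
\begin{proof}
If the first claim failed, we could extract a sequence of states contradicting Lemma~\ref{lem:stab}. The bound $m_\sigma(A)=O(\alpha)$ is \eqref{var} with $x=\pm1$. Given $\chi'>\chia(A)$, choose $C=cH+Q$ with $\chi(A-C)\leq\chi'$. Since $m_\sigma(C)=O(\alpha^2)$, the bound \eqref{var} for $A-C$ gives
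\[
x\,\alpha^{-1}m_\sigma(A)-\tfrac12x^2\chi'\leq\alpha^{-2}m_\sigma(H)+o(1).
\]
On bounded sets, the left side is Lipschitz in $x$ with a constant $O(1)$. The inequality therefore holds uniformly for bounded $x$. Take $x=m_\sigma(A)/(\alpha\chi')$, and then let $\chi'\downarrow\chia(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The existence of $\kappa$ and the sign of $D$ are contained in Proposition~\ref{prop:kappa}. Below, $\int$ stands for $\int_{-\infty}^t\mathrm{d}t'$, and $G=\|g\|_\infty$.

\emph{Step 1: $\rho(t)$ is admissible.} By \eqref{vN}, the derivative of $m_t(H-\lambda V)$ is $-\dot\lambda\,m_t(V)$. This gives the balance of work
\begin{equation}\label{work}
m_t(H)=\lambda\,m_t(V)-\int\dot\lambda\,m_{t'}(V).
\end{equation}
Let $M=\sup_tm_t(H)$, which is finite. By \eqref{work}, and by \eqref{var} with $x=\pm4G$,
\[
M\leq2\alpha G\sup_t|m_t(V)|\leq\tfrac12M+4\alpha^2G^2\chi(V)+o(\alpha^2).
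\]
So $M=O(\alpha^2)$. The other requirements are clear from \eqref{vN}.

By Lemma~\ref{lem:adm}, the equation of motion $\frac{d}{dt}\langle K\rangle_{\rho(t)}=\langle\delta K-\lambda\,\iu[V,K]\rangle_{\rho(t)}$ now becomes, for every fixed $K\in\caL$,
\begin{equation}\label{motion}
m_t(\delta K)=\lambda\,\Omega(V,K)+\frac{d}{dt}m_t(K)+o(\alpha).
\end{equation}

\emph{Step 2: the work to second order.} Fix $\eta>0$ and set
\[
K=\caI_\eta(V),\qquad W=\eta K,\qquad k=\kappa_\eta(V,V),\qquad \Delta=\chia(V)-k .
\]
Then $V=\delta K+W$. By Proposition~\ref{prop:kappa}(i), $\Omega(V,K)=\caE(K)=k$, $\chia(W)=\Delta$ and $\chi(K)<\infty$. In particular $m_t(K)=O(\alpha)$. Since $\sup|\dot\lambda|$ and $\int|\ddot\lambda|$ are at most $\alpha\epsilon\|g''\|_1$,
\[
\int\dot\lambda\,\frac{d}{dt'}m_{t'}(K)=\dot\lambda\,m_t(K)-\int\ddot\lambda\,m_{t'}(K)=o(\alpha^2).
\]
This is the only place where $\epsilon\to0$ is used. We insert \eqref{motion} in the integral in \eqref{work} and use $\int|\dot\lambda|\leq\alpha G$, to get
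\begin{equation}\label{work2}
m_t(H)-\lambda\,m_t(V)=-\tfrac12k\lambda^2-\int\dot\lambda\,m_{t'}(W)+o(\alpha^2).
\end{equation}

\emph{Step 3: dressing.} Let $\sigma(t)=\ep{-\iu\lambda K}\rho(t)\ep{\iu\lambda K}$. By \eqref{Taylor} and Lemma~\ref{lem:adm},
\begin{align}
m_{\sigma(t)}(J)&=m_t(J)-\lambda\,\kappa_\eta(J,V)+o(\alpha),\label{dressJ}\\
m_{\sigma(t)}(H)&=m_t(H)-\lambda\,m_t(V-W)+\tfrac12k\lambda^2+o(\alpha^2).\nonumber
\end{align}
Combining the second line with \eqref{work2}, we obtain
\begin{equation}\label{work3}
m_{\sigma(t)}(H)=\lambda\,m_t(W)-\int\dot\lambda\,m_{t'}(W)+o(\alpha^2).
\end{equation}
The right side is $O(\alpha^2)$, and every $Q\in\caC$ commutes with $K$. Hence $\sigma(t)$ is admissible. Moreover $m_t(W)=m_{\sigma(t)}(W)$, because $W$ is a multiple of $K$. Thus \eqref{work3} is the balance \eqref{work} for the dressed state, with $W$ in the place of $V$.

\emph{Step 4: closing the estimate.} Put $\gamma=g(\epsilon t)$, $w=m_t(W)/\alpha$ and $\varphi=m_{\sigma(t)}(H)/\alpha^2$. By \eqref{work3} and \eqref{transport},
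\begin{equation}\label{closed}
\varphi=\gamma w-\int\dot\gamma w+o(1),\qquad w^2\leq2\Delta\varphi+o(1).
\end{equation}
For $y=\gamma\Delta-w$, these combine to
\[
y^2\leq\gamma^2\Delta^2-2\Delta\int\dot\gamma w+o(1)\leq r+2\Delta\int\dot\gamma|y|=:Y,
\]
where $r>0$ does not depend on $t$ and $r=o(1)$. Since $\frac{d}{dt}\sqrt Y\leq\Delta\dot\gamma$, it follows that $|y|\leq\gamma\Delta+\sqrt r$. Together with the first relation in \eqref{closed}, this yields
\begin{equation}\label{w}
-o(1)\leq w\leq2\gamma\Delta+o(1),\qquad \varphi\leq2\gamma^2\Delta+o(1).
\end{equation}
We now apply \eqref{transport} to $J$ in the state $\sigma(t)$ and use \eqref{dressJ}:
\[
\big|\alpha^{-1}m_t(J)-\gamma\,\kappa_\eta(J,V)\big|\leq2\gamma\sqrt{\Delta\,\chia(J)}+o(1).
\]
As $\eta\downarrow0$, we have $\kappa_\eta(J,V)\to\kappa(J,V)$ and $\Delta\to D(V)$. Since $m_t(J)$ does not depend on $\eta$, this proves (i).

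\emph{Step 5: time averages.} Write $J=\delta K'+W'$ with $K'=\caI_\eta(J)$ and $W'=\eta K'$. By \eqref{motion} and Proposition~\ref{prop:kappa}(iii), $\caR_t(\delta K')=\alpha^{-1}\frac{d}{dt}m_t(K')+o(1)$. Since $m_t(K')=O(\alpha)$, the average of the derivative vanishes as $u\to\infty$, and
\begin{equation}\label{avg}
\overline\caR_t(J)=\overline\caR_t(W')+o(1).
\end{equation}
Claim (ii) follows by applying (i) to $W'$, because $\chia(W')\to D(J)$ as $\eta\downarrow0$.

For sudden switching, \eqref{work} reads $m_t(H)=\alpha\,m_t(V)$. Step~1 and \eqref{avg} remain valid. By \eqref{transport} for $V$, we have $m_t(H)\leq2\alpha^2\chia(V)+o(\alpha^2)$. By \eqref{transport} for $W'$, it follows that
\[
|\caR_t(W')|\leq2\sqrt{\chia(V)\chia(W')}+|\kappa(W',V)|+o(1).
\]
Finally, $\kappa(W',V)=\kappa(J,V)-\kappa_\eta(V,J)\to0$ as $\eta\downarrow0$, by Proposition~\ref{prop:kappa}(iii). This proves (iii).
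\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ad}]
Let $A=V-cH-Q$. We may assume that $\chi(A)<\infty$. The state $\pi_\lambda$ is the Gibbs state at temperature $T$ of $H'=H-\lambda A-c\lambda^2V$. Since $s(\rho(t))=s(\rho)$,
\[
\frac{T}{|\Lambda|}S(\rho(t)|\pi_\lambda)=m_t(H')+\big(f^\Lambda(H)+\langle H'-H\rangle_\rho-f^\Lambda(H')\big).
\]
The bracket converges to $p(H'-H)$, uniformly for bounded $\lambda$. By \eqref{second}, it is at most $\frac12\lambda^2\chi(A)+o(\alpha^2)$. By \eqref{work2} and \eqref{w},
\[
m_t(H')=(1+c\lambda)\,m_t(H-\lambda V)\leq-\tfrac12\lambda^2\kappa_\eta(V,V)+o(\alpha^2).
\]
It remains to let $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:T0}]
Let $\psi$ be the ground state of $H+\lambda V$. Let $|\Lambda|\mu$ be the spectral measure of the excitation energy $E$ in the vector $(1-P_\lambda)V\psi$. Perturbation theory gives
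\[
-\partial_\lambda^2f^\Lambda(H+\lambda V)=\int\frac2E\dd\mu,\qquad \frac{\Tr((\partial_\lambda P_\lambda)^2)}{|\Lambda|}=\int\frac2{E^2}\dd\mu .
\]
Moreover, $\int2E(E^2+\eta^2)^{-1}\dd\mu=\langle\iu[V,\caI^\lambda_\eta(V)]\rangle_{P_\lambda}$, where $\caI^\lambda_\eta$ is defined with the dynamics of $H+\lambda V$. Since $E^{-1}\leq E(E^2+\eta^2)^{-1}+\eta E^{-2}$,
\[
-\partial_\lambda^2f^\Lambda(H+\lambda V)\leq\langle\iu[V,\caI^\lambda_\eta(V)]\rangle_{P_\lambda}+C\eta .
\]
Let $L\to\infty$ and $\lambda\to0$. By Duhamel's formula and \eqref{LR}, the observable $\iu[V,\caI_\eta^\lambda(v)]$ converges in norm to the density of $\iu[V,\caI_\eta(V)]$. By Lemma~\ref{lem:stab}, $P_\lambda\to\omega$. Integrating twice in $\lambda$, we conclude that $\chi(V)\leq\kappa_\eta(V,V)+C\eta<\infty$. Now let $\eta\downarrow0$. The opposite inequality is in Proposition~\ref{prop:kappa}(i).
\end{proof}

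\subsection{Proof of Theorem~\ref{thm:trans}}
We may assume that $I$ is bounded. We write $\rho_h$, $\omega_h$ and $\tau^h_t$ for the objects associated with $H_h$, and $\sigma(a;b)=\sigma(ab)-\sigma(a)\sigma(b)$. Constants are uniform in $h\in I$. We need the following equilibrium facts, which are derived from the literature in Section~\ref{sec:tech}.

\begin{lemma}\label{lem:eq}
Let $d=1$ and $T>0$, or let $d$ be arbitrary and $T>T_0(H_0,n,I)$. There is a non-increasing function $\zeta$, decaying faster than any power, such that for $h\in I$:
\begin{enumerate}
\item[(i)] $|\rho_h(a;b)|\leq\|a\|\|b\|\,|X|\,\zeta(\mathrm{dist}(X,Y))$ if $a,b$ are supported in cubes $X,Y$ of the torus.
\item[(ii)] Assumption~\ref{A} holds, and $\chi(A)\leq\beta\sum_{x\in\bbZ^d}\omega_h(a_x;a)<\infty$ for every $A$ of finite range.
\item[(iii)] $|\rho_h(a)-\omega_h(a)|\leq\|a\|\,\zeta(L)$ if $a$ is supported in $[-L/4,L/4]^d$.
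\end{enumerate}
\end{lemma}

Call an observable $a$ of the infinite system \emph{almost local} if $\|a-\bbE_ra\|$ decays faster than any power. On such observables, consider the positive semidefinite form
\[
(a,b)_h=\sum_{x\in\bbZ^d}\omega_h(a_x^*;b),\qquad \|a\|_h^2=(a,a)_h .
\]
By Lemma~\ref{lem:eq}(i), the sum converges absolutely, and $\|a\|_h\leq C(1+r)^d\|a\|$ for $a$ supported in $[-r,r]^d$. Summing over increments, we get
\begin{equation}\label{tail}
\|a-\bbE_Ra\|_h\leq C\sum_{r\geq R}(1+r)^d\|a-\bbE_ra\| .
\end{equation}
The completion is the usual Hilbert space of fluctuations, see e.g.\ \cite{Doyon}. The dynamics $\tau^h_t$ preserves the form. By \eqref{LR} and \eqref{tail}, it extends to a strongly continuous unitary group. Let $\Pi_h$ be the orthogonal projection onto its invariant vectors.

\begin{prop}\label{prop:MW}
Let $d\leq2$, and let $v$ be a local observable of charge $q\neq0$. For every $h_0\in I$,
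\[
\lim_{h\to h_0,\ h\neq h_0}\|\Pi_hv\|_h=0 .
\]
\end{prop}
\begin{proof}
Since $N$ commutes with $H_0$, any observable $b$ of charge $q$ satisfies
\begin{equation}\label{phase}
\tau_t^{h_0}(b)=\ep{\iu q(h-h_0)t}\,\tau_t^h(b).
\end{equation}
Fix $u>0$ and put $b=u^{-1}\int_0^u\tau^{h_0}_s(v)\dd s$. By von Neumann's ergodic theorem, $\theta_u:=\|b-\Pi_{h_0}v\|_{h_0}$ tends to $0$ as $u\to\infty$. For $h\neq h_0$, let
\[
t=\frac{\pi}{|q(h-h_0)|},\qquad a=\tau_t^{h_0}(b)-b,\qquad h_1=2h-h_0 .
\]
We take $h$ so close to $h_0$ that $h_1\in I$ and $t\geq\max(u,1)$. By \eqref{phase},
\[
\Pi_ha=-2\Pi_hb=-\Big(\frac2u\int_0^u\ep{\iu q(h-h_0)s}\dd s\Big)\Pi_hv .
\]
By \eqref{phase} again, $\tau^{h_0}$ preserves the norm $\|\cdot\|_{h_1}$ of observables of charge $q$. Therefore, for $h$ close enough to $h_0$,
\begin{equation}\label{three}
\|a\|_h\geq\|\Pi_hv\|_h,\qquad \|a\|_{h_0}\leq2\theta_u,\qquad \|a\|_{h_1}\leq2\|v\|_{h_1}\leq C .
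\end{equation}

We compare these three norms on a torus of the size of the light cone. Let $R=\lceil3\cLR t\rceil$, $L=16R$ and $\tilde a=\bbE_Ra$. Then $\|\tilde a\|\leq2\|v\|$. Moreover $\tilde a$ has charge $q$, so that its expectation vanishes in all the states considered. On the torus of side $L$, put
\[
B=\sum_{x\in\Lambda}\tilde a_x,\qquad \Gamma(h')=|\Lambda|^{-1}\rho_{h'}(B^*B)=\sum_{x\in\Lambda}\rho_{h'}(\tilde a_x^*\tilde a).
\]
We claim that, uniformly in $h'\in I$,
\begin{equation}\label{compare}
\Gamma(h')-\|a\|_{h'}^2\to0\qquad\text{as }t\to\infty .
\end{equation}
Indeed, $a$ involves the evolution of $v$ up to time $2t$ only, so that $\|a-\tilde a\|_{h'}\to0$ by \eqref{LR} and \eqref{tail}, while $\|a\|_{h'}\leq C$. In both $\Gamma(h')$ and $\|\tilde a\|_{h'}^2$, the sum of the terms with $|x|_\infty>3R$ tends to $0$ by Lemma~\ref{lem:eq}(i). The remaining terms are supported in $[-L/4,L/4]^d$, and their sums differ by at most $CR^d\zeta(L)$ by Lemma~\ref{lem:eq}(iii).

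Let $Z(h')=\Tr\,\ep{-\beta H_{h'}}$, and let $P_j$ be the spectral projection of $N$ for the eigenvalue $j$. Then
\[
|\Lambda|\,Z(h')\Gamma(h')=\sum_j\ep{\beta h'j}\,\Tr\big(P_j\ep{-\beta H_0}B^*B\big).
\]
All the traces are non-negative, because $P_j\ep{-\beta H_0}\geq0$. As $h$ is the midpoint of $h_0$ and $h_1$, the Cauchy--Schwarz inequality gives
\[
\Gamma(h)^2\leq\frac{Z(h_0)Z(h_1)}{Z(h)^2}\,\Gamma(h_0)\Gamma(h_1).
\]
By Lemma~\ref{lem:eq}(i), $(\log Z)''(h')=\beta^2\rho_{h'}(N;N)\leq CL^d$. Hence
\[
\log\frac{Z(h_0)Z(h_1)}{Z(h)^2}\leq C(h-h_0)^2L^d\leq C't^{d-2}\leq C',
\]
where we used $d\leq2$. The constant does not depend on $u$. With \eqref{three} and \eqref{compare}, we conclude that
\[
\limsup_{h\to h_0,\ h\neq h_0}\|\Pi_hv\|_h^4\leq C''\theta_u^2 .
\]
It remains to let $u\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
By Proposition~\ref{prop:MW}, for each $j\geq1$ the set $\{h\in I:\|\Pi_hv\|_h\geq1/j\}$ has no accumulation point in $I$. It is therefore countable. The local observables of non-zero charge are spanned by countably many of them, namely by products of matrix units in an eigenbasis of $n$. Hence there is a countable $I_0$ such that $\Pi_ha=0$ for all $h\in I\setminus I_0$ and all densities $a$ of transverse Hamiltonians.

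Fix such an $h$ and a transverse $A$ with density $a$. Let $b=\caI_\eta(a)$, which is almost local, and let $K_r$ be the finite range Hamiltonian with density $\bbE_rb$. Then $A-\delta K_r$ has finite range, with density
\[
a-\delta\bbE_rb=\eta b+\delta(b-\bbE_rb).
\]
The last term is a sum of the local observables $\delta(\bbE_{j+1}b-\bbE_jb)$, $j\geq r$, whose norms decay faster than any power of $j$. It thus tends to $0$ in $\|\cdot\|_h$ as $r\to\infty$. By Proposition~\ref{prop:kappa}(iv) and Lemma~\ref{lem:eq}(ii),
\[
0\leq\chi(A)-\kappa(A,A)\leq\limsup_{r\to\infty}\chi(A-\delta K_r)\leq\beta\|\eta\,\caI_\eta(a)\|_h^2 .
\]
As $\eta\downarrow0$, the right side tends to $\beta\|\Pi_ha\|_h^2=0$ by the spectral theorem. This proves the first claim, and in particular $D(A)=0$. Statements (i) and (ii) now follow from Theorem~\ref{thm:main}, and from Theorem~\ref{thm:ad} with $c=0$ and $Q=0$.
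\end{proof}

\subsection{A technical lemma}\label{sec:tech}
Lemma~\ref{lem:eq} rests on three known clustering results for finite volume Gibbs states $\sigma$. None of them requires translation invariance. Let $a,b$ be supported in cubes $X,Y$ at distance $r$.
\begin{enumerate}
\item[(a)] On a chain, at any $T>0$, $|\sigma(a;b)|\leq C\|a\|\|b\|\ep{-c\sqrt r}$. The constants depend only on $T$ and on bounds for the range and strength of the interaction \cite[Theorem 1]{KK}.
\item[(b)] In any dimension, above a temperature determined by such bounds, $|\sigma(a;b)|\leq C\|a\|\|b\||X|\ep{-cr}$, with the same uniformity \cite[Theorem 2]{KGKRE}.
\item[(c)] Suppose that a norm of the interaction, weighted exponentially in the size and diameter of its terms, is small compared to $T$. Then the truncated correlations of translates of two fixed local observables decay exponentially, uniformly in the volume and in such interactions. This is the high temperature cluster expansion, see \cite[Section 3]{FU}.
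\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:eq}]
(i) At high temperature this is (b). For $d=1$, fold the ring about the midpoint of $X$ and merge opposite sites. This gives an open chain with an interaction of bounded range and strength. The image of $X$ lies at one end, at distance at least $r-1$ from the image of $Y$. So (a) applies.

(ii) Let $\sigma_\lambda$ be the Gibbs state of $H_h+\lambda A$. For small $\lambda$, the correlations $\sigma_\lambda(a_x;a)$ have a summable bound that is uniform in $\lambda$ and $\Lambda$. For $d=1$ this follows from (a). At high temperature it follows from (c), since the smallness condition is stable under adding $\lambda A$. The Duhamel two-point function is bounded by the variance, so that
\[
0\leq-\partial_\lambda^2f^\Lambda(H_h+\lambda A)\leq\beta\sum_{x\in\Lambda}\sigma_\lambda(a_x;a)\leq C_A .
\]
Hence $f(H_h+\lambda A)$ is differentiable at $\lambda=0$. Every translation invariant equilibrium state $\nu$ satisfies $f(H_h+\lambda A)\leq f(H_h)+\lambda\nu(a)$, so $\nu(a)$ equals the derivative. As $a$ is an arbitrary self-adjoint local observable, Assumption~\ref{A} holds. By Lemma~\ref{lem:stab} and dominated convergence, the sum above tends to $\sum_x\omega_h(a_x;a)$ as $L\to\infty$ and $\lambda\to0$. Integrating twice gives the bound on $\chi(A)$.

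(iii) This is local indistinguishability, and we recall the argument from \cite{KGKRE,CMTW}. It suffices to consider large $L$. On a torus of side $L'\geq L$, multiply the interaction terms $b$ that cross the boundary of $[-3L/8,3L/8]^d$ by $s\in[0,1]$. Let $\sigma_s$ be the resulting Gibbs state. Quantum belief propagation \cite{Hastings,CMTW} gives
\[
\frac{d}{ds}\sigma_s(a)=-\frac\beta2\sum_b\big(\sigma_s(\tilde b;a)+\sigma_s(a;\tilde b)\big).
\]
Here $\tilde b$ is the average of the time evolution of $b$, under the modified Hamiltonian, against a probability density with exponential tails that depends only on $\beta$. By \eqref{LR}, $\tilde b$ is supported within distance $L/16$ of $b$, up to an exponentially small error. The proof of (i) applies to $\sigma_s$, uniformly in $s$ and $L'$. The derivative is therefore bounded by $\|a\|$ times a function of $L$ that decays faster than any power. At $s=0$ the cube is decoupled, so $\sigma_0(a)$ does not depend on $L'$. Comparing $L'=L$ with $L'\to\infty$ proves the claim.
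\end{proof}

\end{document}
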